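# The capacity region of two-receiver interference networks: exact in the deterministic model, within a constant gap in the Gaussian model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gherekhloo, Chaaban, Di and Sezgin studied the PIMAC, a two-user multiple access channel interfering with a point-to-point link. They found its sum capacity in two weak-interference regimes, exactly in the linear deterministic model and within a constant gap in the Gaussian model. We determine the whole capacity region, for all channel strengths, of every single-antenna network with $M$ transmitters, two receivers and unicast messages. In the deterministic model the region is an explicit polytope. In the Gaussian model it is within a constant gap of an explicit polytope, outside a set of gains of arbitrarily small measure. For complex channels with at most two messages per receiver, including the PIMAC, the gap is an explicit function of the channel phases.

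## 1. Previous results and contribution

The networks considered here include the PIMAC, the two-cell uplink and the $M\times2$ X channel. For the two-user interference channel, the capacity region is known exactly in the deterministic model [2] and within one bit in the Gaussian model [3]. For the larger networks, the best results I know are the following.

* **PIMAC.** Gherekhloo et al. [1] assume that one embedded interference channel has very weak interference. They find the sum capacity in their regimes 1 and 2, where treating interference as noise (TIN) is optimal. In regime 3 they show that TIN is suboptimal and leave the sum capacity open. Bühler and Wunder [4] give a deterministic sum-capacity formula under symmetry assumptions (but see Section 8.1).
* **Uplink.** Pang and Varanasi [5] approximate the capacity region when only one user per cell causes interference. Joudeh and Clerckx [6] approximate it, for any number of cells, in a regime where TIN is optimal. Fritschek and Wunder [7] approximate the sum capacity of the symmetric Gaussian uplink with two cells of two users, outside an outage set. They also treat asymmetric weak interference in a lower-triangular deterministic model.
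* **X channel.** Huang, Cadambe and Jafar [8] find the deterministic sum capacity and the sum generalized degrees of freedom (GDoF) of the symmetric $2\times2$ channel. Niesen and Maddah-Ali [9] approximate the sum capacity of the real $2\times2$ channel with strong direct links, outside an outage set. For more transmitters, the sum capacity is approximated in TIN regimes [10].

Thus, where alignment is needed, these results concern only the sum rate, under restrictions on the gains and the number of users. Theorems 1 and 2 give the entire region, for any number of transmitters and all channel strengths. Corollary 3 settles regime 3 of [1] in closed form.

The main new idea is the converse, which extracts the parameters of a layered alignment scheme from the entropies of an arbitrary code. It needs no division into regimes, and its genie signals generalize those of [3, 8]. The schemes build on private signalling at the noise level [3], layered alignment [11], real alignment [12], the outage formulation of [9], and asymmetric complex signalling [13]. The negative moments in Section 6 are used as in Kaufman's proof of the projection theorem [14].

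## 2. Model and results

### 2.1 Channels

Logarithms are to base 2. Receivers are indexed by $i\in\{1,2\}$, with $\bar i=3-i$, and transmitters by $k\in\{1,\dots,M\}$.

Fix any set of pairs $(i,k)$. For each such pair, transmitter $k$ has an independent uniform message $W_{ik}$ of rate $R_{ik}$ for receiver $i$. For all other pairs, $W_{ik}$ is constant and $R_{ik}=0$ throughout. The gains are fixed and known to all nodes.

**Deterministic model** [15]. The strengths $n_{ik}\ge0$ are integers. Write an input bit vector, most significant bit first, as $X_k=\sum_{j\le0}x_{kj}z^j$ over $\mathbb F_2$. Let $[\,\cdot\,]_{>t}$ keep the terms of exponent greater than $t$. Then
$$Y_i=\Big[\sum_k z^{n_{ik}}X_k\Big]_{>0}.$$
This is the shift-matrix model of [1]. Its capacity region is $\mathcal C_{\rm det}(n)$.

**Gaussian model.** Let $\mathbb F=\mathbb R$ and $\nu=1$, or $\mathbb F=\mathbb C$ and $\nu=2$. Then
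$$Y_i=\sum_k h_{ik}X_k+Z_i,\qquad h_{ik}=g_{ik}2^{n_{ik}/\nu},$$
with unit average power constraints and standard Gaussian noise on $\mathbb F$. The $n_{ik}\ge0$ are real, and the *fine gains* $g_{ik}$ lie in $\mathbb A=\{g\in\mathbb F:1\le|g|\le2\}$. The capacity region is $\mathcal C(h)$. Links with $|h_{ik}|<1$ are covered in Section 8.2.

### 2.2 The polytope

Define the *offsets* $\theta_{ik}=n_{ik}-n_{\bar ik}$ and the sets $B_i=\{n_{i1},\dots,n_{iM}\}$. Let $\Pi$ be a partition of the transmitters into *classes*, such that the members of each class $K$ have a common offset $\theta_{iK}$.

An *allocation* consists of the following nonnegative numbers:

* a size $s_i(b)$ for each *layer* $b\in B_i$, which is space reserved for interference at receiver $i$;
* a splitting of each message into a private *stream* and one stream for each layer it can reach at the other receiver:
$$R_{ik}=p_{ik}+\sum_{b\in B_{\bar i},\ b\le n_{\bar ik}}r_{ik}(b).$$

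Receiver $i$ sees the following *items*.

| Item | Size | Height |
|---|---|---|
| private stream of $W_{ik}$ | $p_{ik}$ | $\theta_{ik}$ |
| stream of $W_{ik}$ in layer $b\in B_{\bar i}$ | $r_{ik}(b)$ | $\theta_{ik}+b$ |
| interference layer $b\in B_i$ | $s_i(b)$ | $b$ |

An allocation must satisfy two conditions.

* **Sharing.** $\sum_{k\in K}r_{ik}(b)\le s_{\bar i}(b)$ for all $i$, $b$ and $K\in\Pi$.
* **Packing.** At each receiver and for every $\ell\ge0$, the items of height at most $\ell$ have total size at most $\ell$.

Equivalently, packing says that every nonempty set of items of positive size at one receiver has total size at most its greatest height.

Packing need only be checked at $\ell=0$ and at the positive heights. The allocations therefore form a bounded polytope with $O(M^2)$ variables and inequalities. Let $\mathcal P_\Pi(n)$ be the set of their rate vectors.

Write $\mathcal P(n)$ for the case of singleton classes, and $\mathcal P^*(n)$ for the case in which all transmitters of equal offset are in the same class. The two coincide if the transmitters with messages for a common receiver have distinct offsets.

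### 2.3 Results

**Theorem 1.** For every $M$, every message set and every $n$, we have $\mathcal C_{\rm det}(n)=\mathcal P^*(n)$. Linear codes suffice.

Below, $(R-\gamma)^+$ is taken componentwise, and $C_M$ depends only on $M$. I have not optimized $C_M$.

**Theorem 2.** Consider the Gaussian model with any $M$, any message set and any $n$.

**(a)** For all fine gains, $R\in\mathcal C(h)$ implies $\big(R-3\log(16M+5)\big)^+\in\mathcal P(n)$.

**(b)** Let $0<\eta<1$. For all fine gains outside a subset of $\mathbb A^{2M}$ of normalized Lebesgue measure at most $\eta$,
$$\big(R-C_M-2\log(1/\eta)\big)^+\in\mathcal C(h)\quad\text{for all }R\in\mathcal P(n).$$

**(c)** Let $\mathbb F=\mathbb C$, and suppose each receiver wants at most two messages. If receiver $i$ wants messages from $k\ne k'$, put
$$\varphi_i=\arg\frac{h_{1k}h_{2k'}}{h_{2k}h_{1k'}}.$$
Let $\psi$ be the least of the numbers $|\sin\varphi_i|$, or $1$ if there are none. Whenever $\psi>0$,
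$$\big(R-C_M-4\log(1/\psi)\big)^+\in\mathcal C(h)\quad\text{for all }R\in\mathcal P(n).$$

Part (c) covers the PIMAC, the $2\times2$ X channel, and the uplink with two cells of two users. Since $\mathcal P$ is homogeneous, their GDoF region is $\mathcal P(\alpha)$ for all exponents $\alpha\ge0$ and all fixed phases with $\psi>0$. Section 8.2 shows that a term of order $\log(1/\psi)$ is necessary.

In the PIMAC, transmitters 1 and 3 send to receiver 1, and transmitter 2 sends to receiver 2. Let $d_k$ and $c_k$ be the direct and cross strengths of transmitter $k$, and put $\theta_k=d_k-c_k$. Define
$$\mu=\max(\theta_1,\theta_3),\quad \Delta=|\theta_1-\theta_3|,\quad m=\min(c_1,c_3),$$
$$E=(c_3-\theta_2)^+,\qquad G=(d_3-\mu)^+.$$

**Corollary 3.** Assume, as in [1], that $c_1+c_2\le\min(d_1,d_2)$, with $d_3$ and $c_3$ arbitrary. The largest sum rate in $\mathcal P(n)$ is
$$D=\mu+\theta_2+\min\Big\{G,\ \ E+(m-\Delta)^+,\ \ E+\frac m2,\ \ \frac{E+\max(m,G)}2\Big\}.$$
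Hence $D$ is the exact deterministic sum capacity when $\Delta\ne0$. The complex Gaussian sum capacity is $D+O(1+\log(1/\psi))$ for every $\Delta$.

The deterministic case $\Delta=0$ was already settled in [1].

For comparison, sub-regime 3C of [1] is the set where $E=0$ and $0<\Delta<m$. There the alignment scheme of [1] gains $\min(\Delta,m-\Delta)$ over TIN, while the optimal gain is $\min(m/2,m-\Delta)$.

## 3. A second description of the polytope

For a class $K$, let
$$R_{iK}(b)=\sum_{k\in K:\ n_{\bar ik}\le b}R_{ik}.$$
Given $i$ and $\ell$, write $t_K=\ell-\theta_{iK}$.

**Lemma 4.** A nonnegative rate vector $R$ lies in $\mathcal P_\Pi(n)$ if and only if there are nondecreasing functions $\sigma_1,\sigma_2:[0,\infty)\to[0,\infty)$ such that, for all $i$ and all $\ell\ge0$,
$$\sigma_i(\ell)+\sum_{K:\,t_K\ge0}\ \max_{b\ge t_K}\big[R_{iK}(b)-\sigma_{\bar i}(b)+\sigma_{\bar i}(t_K)\big]\le\ell.\tag{1}$$

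For singleton classes, (1) reads
$$\sigma_i(\ell)+\sum_{k:\,\theta_{ik}\le\ell}\big(R_{ik}-Q_{ik}(\ell)\big)^+\le\ell,\tag{2}$$
where
$$Q_{ik}(\ell)=\sigma_{\bar i}(n_{\bar ik})-\sigma_{\bar i}\big(\min\{n_{\bar ik},\ell-\theta_{ik}\}\big).$$

*Proof.* Given an allocation, put $\sigma_i(t)=\sum_{b\le t}s_i(b)$. Consider the messages counted in $R_{iK}(b)$. Their streams of height above $\ell$ lie in layers in $(t_K,b]$. By sharing, these streams have total rate at most $\sigma_{\bar i}(b)-\sigma_{\bar i}(t_K)$. So the bracket in (1) is at most the total rate of the streams of $K$ of height at most $\ell$. Packing now gives (1).

Conversely, assume (1). Choose $s_i\ge0$ so that $\tilde\sigma_i(t)=\sum_{b\le t}s_i(b)$ agrees with $\sigma_i$ on $B_i$. Then $\tilde\sigma_i\le\sigma_i$ everywhere.

For each $i$ and $K$, go through the layers $b\in B_{\bar i}$ in decreasing order. Fill layer $b$ as far as possible, up to $s_{\bar i}(b)$, with unassigned rate of the messages $W_{ik}$ that have $k\in K$ and $n_{\bar ik}\ge b$. Make all remaining rate private. Sharing holds by construction.

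To check packing, fix $\ell$. A class with $t_K<0$ has no stream of height at most $\ell$. For any other class, let $b$ be the largest element of $\{t_K\}\cup(B_{\bar i}\cap(t_K,\infty))$ such that $K$ fills every layer in $(t_K,b]$.

The next layer above $b$, if there is one, is not filled. Hence all messages of $K$ with $n_{\bar ik}>b$ were exhausted in layers above $b$. The other messages cannot use those layers. The streams of $K$ of height at most $\ell$ therefore have total rate
$$R_{iK}(b)-\tilde\sigma_{\bar i}(b)+\tilde\sigma_{\bar i}(t_K).$$
Since $b=t_K$ or $b\in B_{\bar i}$, this is at most the bracket in (1). The interference layers of height at most $\ell$ have total size $\tilde\sigma_i(\ell)\le\sigma_i(\ell)$. So packing follows from (1). ∎

## 4. The converse

We treat both models together. In the deterministic model, use the classes of $\mathcal P^*$ and put $c=0$. In the Gaussian model, use singleton classes and put $c=\log(16M+5)$.

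Take codes of rate $R$, length $N\to\infty$ and vanishing error probability. All signals in this section are blocks of length $N$. Write $W_{iS}=(W_{ik})_{k\in S}$, and write $W_i$ for all messages wanted by receiver $i$.

### 4.1 The functions $\sigma_i$

For a set $S$ of transmitters, let $Y_i^S$ be the output at receiver $i$ when the inputs outside $S$ are replaced by zero. Put
$$F_i(S)=\tfrac1N I(W_{\bar i};Y_i^S\mid W_i).$$
Distinct transmitters have independent messages. So for disjoint $S$ and $J$,
$$I(W_{\bar iJ};Y_i^{S\cup J}\mid W_i)=h(Y_i^{S\cup J}\mid W_i)-h(Y_i^S\mid W_i)=N\big(F_i(S\cup J)-F_i(S)\big),\tag{3}$$
with discrete entropy in the deterministic model. In particular, $F_i$ is monotone.

The numbers $F_i(S)$ are bounded uniformly in $N$. Pass to a subsequence on which they all converge, and define
$$A_i(t)=\{k:n_{ik}\le t\},\qquad \sigma_i(t)=\lim F_i(A_i(t)).$$
The functions $\sigma_i$ are nonnegative and nondecreasing.

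### 4.2 The genie

Fix $i$ and $\ell\ge0$. For each class with $t_K\ge0$, fix a number $b_K\ge t_K$. Put
$$A=A_i(\ell),\qquad J_K=\{k\in K:t_K<n_{\bar ik}\le b_K\},\qquad J=\bigcup_KJ_K.$$
For $k\in K$ we have $n_{ik}-\ell=n_{\bar ik}-t_K$. Hence $A\cap J=\emptyset$ and
$$\sum_KR_{iK}(b_K)=\sum_{k\in A\cup J}R_{ik}.$$

Let $\Omega$ consist of all messages other than $W_{iA}$, $W_{iJ}$ and $W_{\bar iA}$. For each nonempty $J_K$, define
$$T_K=\Big[\sum_{k\in J_K}z^{n_{ik}}X_k\Big]_{>\ell}\quad\text{(deterministic)},$$
$$T_K=2^{-\ell/\nu}h_{ik}X_k+Z'_k\quad\text{(Gaussian, }K=\{k\}).$$
The $Z'_k$ are new independent standard noises. Let $T$ be the collection of all the $T_K$.

**Step 1.** We claim that
$$I(W_1,W_2;Y_i\mid T,\Omega)\le N(\ell+c).\tag{4}$$
In the deterministic model, $(T,\Omega)$ determines $[Y_i]_{>\ell}$, and at most $\ell$ levels remain.

In the Gaussian model, subtract from $Y_i$ the signals known from $\Omega$, and also $2^{\ell/\nu}\sum_KT_K$. This leaves
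$$\sum_{k\in A}h_{ik}X_k+Z_i-2^{\ell/\nu}\sum_{k\in J}Z'_k,$$
whose average variance is at most $(1+4M)2^{2\ell/\nu}$. The Gaussian maximum-entropy bound gives (4).

**Step 2.** Given $(\Omega,W_i)$, every input outside $A$ is known. Moreover, $T$ depends only on these inputs and on independent noise. Thus
$$I(W_{\bar i};Y_i\mid T,\Omega,W_i)=NF_i(A).\tag{5}$$
Fano's inequality and independence across classes give
$$\begin{aligned}I(W_i;Y_i\mid T,\Omega)&\ge H(W_i\mid T,\Omega)-o(N)\\&=N\sum_{k\in A\cup J}R_{ik}-\sum_{K:\,J_K\ne\emptyset}I(W_{iJ_K};T_K\mid W_{\bar i})-o(N).\end{aligned}\tag{6}$$
The left sides of (5) and (6) add up to the left side of (4).

**Step 3.** We claim that
$$I(W_{iJ_K};T_K\mid W_{\bar i})\le N\big(\sigma_{\bar i}(b_K)-\sigma_{\bar i}(t_K)+c\big)+o(N).\tag{7}$$
Let $S=A_{\bar i}(t_K)$ and $Y'=Y_{\bar i}^{S\cup J_K}$. The sets $S$ and $J_K$ are disjoint subsets of $A_{\bar i}(b_K)$. By (3) and monotonicity,
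$$I(W_{iJ_K};Y'\mid W_{\bar i})\le N\big(\sigma_{\bar i}(b_K)-\sigma_{\bar i}(t_K)\big)+o(N).$$
It remains to show that $I(W_{iJ_K};T_K\mid Y',W_{\bar i})\le Nc$.

In the deterministic model $T_K=z^{\theta_{iK}}[Y']_{>t_K}$, so this quantity is zero.

In the Gaussian model, put $\beta=2^{-\ell/\nu}h_{ik}/h_{\bar ik}$, so that $|\beta|\le2\cdot2^{-t_K/\nu}$. Then
$$T_K-\beta Y'=Z'_k-\beta Z_{\bar i}-\sum_{j\in S}\beta h_{\bar ij}X_j$$
has average variance at most $1+4+16M$. So the quantity is at most $h(T_K-\beta Y')-h(Z'_k)\le Nc$. This proves (7).

### 4.3 Conclusion

Combining (4)–(7) and letting $N\to\infty$ gives
$$\sigma_i(\ell)+\sum_{K:\,t_K\ge0}\Big[R_{iK}(b_K)-\sigma_{\bar i}(b_K)+\sigma_{\bar i}(t_K)-c\,\mathbf 1\{J_K\ne\emptyset\}\Big]\le\ell+c.\tag{8}$$
In the deterministic model, maximizing over the $b_K$ gives (1). Hence $\mathcal C_{\rm det}(n)\subseteq\mathcal P^*(n)$.

In the Gaussian model, take each $b_{\{k\}}$ to be the better of $t_{\{k\}}$ and $\max(t_{\{k\}},n_{\bar ik})$. Then
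$$\sigma_i(\ell)+\sum_{k:\,\theta_{ik}\le\ell}v_k\le\ell+c,\qquad v_k=\big(R_{ik}-Q_{ik}(\ell)-c\big)^+.$$
Put $\sigma_i'=(\sigma_i-c)^+$ and $R'=(R-3c)^+$, and define $Q'$ from $\sigma'$. Then $Q'\ge(Q-c)^+$, so
$$\big(R'_{ik}-Q'_{ik}(\ell)\big)^+\le(v_k-c)^+.$$
For nonnegative numbers $x_j$ we have $\sum_j(x_j-c)^+\le(\sum_jx_j-c)^+$. Applying this to $\sigma_i(\ell)$ and the $v_k$ shows that $(R',\sigma')$ satisfies (2). This proves Theorem 2(a). ∎

## 5. Deterministic achievability

The allocation polytope is rational and the capacity region is closed. It therefore suffices to achieve a rational allocation scaled by $1-\varepsilon$, for rational $\varepsilon>0$. Take $N$ large, such that $N$ times each scaled size is an integer, and discard items of size zero. Signals are now series in $z$ with coefficients in $\mathbb F_2^N$.

**Encoding.** A *group* is either one private stream, or one layer together with its streams. For a group whose private stream or layer has size $s$, draw
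$$\Gamma=\sum_{j\le0}\Gamma_jz^j,$$
where the $\Gamma_j$ are independent uniform binary $N\times Ns$ matrices. Different groups use independent matrices.

Represent the data of each stream by a vector $u\in\mathbb F_2^{Ns}$ supported on a fixed set of coordinates. Within a layer, give the streams of one class disjoint sets of coordinates. Sharing makes this possible.

For a stream of $W_{ik}$ in layer $b$, transmitter $k$ adds $z^{b-n_{\bar ik}}\Gamma u$ to its input. For a private stream it does the same with $b=0$.

**Received signals.** At receiver $\bar i$, private streams of the messages $W_{ik}$ vanish. The streams in layer $b$ combine into $z^b\Gamma\sum_ku_k$, which is a single item with $Ns$ bits.

At receiver $i$, merge the streams of one class in one layer into a single item. Its vector is their sum, which determines each of them. Then
$$Y_i=\Big[\sum_a z^{L_a}\Gamma^{(a)}u_a\Big]_{>0},\tag{9}$$
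where $a$ runs over the items, $L_a\ge1$ is the height of $a$, and $\Gamma^{(a)}$ is the series of its group. After merging, items of the same group have distinct heights.

**Decoding.** We show that the linear map (9) is injective with high probability. Fix a nonzero tuple $(u_a)$. Let $a$ be an item of greatest height $L$ among those with $u_a\ne0$. Condition on all series except $\Gamma=\Gamma^{(a)}$.

For $t=L,L-1,\dots,1$, the coefficient of $z^t$ in (9) is $\Gamma_{t-L}u_a$ plus a function of the matrices $\Gamma_j$ with $j>t-L$. These $L$ coefficients are therefore independent and uniform. They all vanish with probability $2^{-NL}$.

By packing, at most $2^{(1-\varepsilon)NL}$ tuples have greatest height $L$. So both receivers' maps are injective with probability at least $1-O(M^2)2^{-\varepsilon N}$. For large $N$ this gives a zero-error linear code, and Theorem 1 follows. ∎

## 6. Gaussian achievability

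In this section, $\lesssim$ and $O(\cdot)$ hide constants that depend only on $M$.

The allocation polytope has $O(1)$ vertices, and they do not depend on the fine gains. By time sharing, it suffices to achieve the rates of every vertex within the stated gap.

For each vertex, round the stream rates down to multiples of $\nu$. Reduce each layer size to the largest rate of a stream in that layer, and discard items of size zero. This preserves packing and costs $O(1)$ bits. Each item $a$ now has size $r_a$ and height $L_a\ge r_a>0$, and $q_a=2^{r_a/\nu}$ is a power of two.

### 6.1 The scheme

Let $\lambda:\mathbb R^\nu\to\mathbb F$ be a real-linear map with
$$\|x\|/2\le|\lambda(x)|\le2\|x\|.$$
Give each group, as defined in Section 5, a multiplier $\omega\in\mathbb A$. We choose $\lambda$ and the multipliers below.

A stream of $W_{ik}$ in layer $b$ has a symbol $u$ uniform on $\{0,\dots,q-1\}^\nu$, where $q$ is that stream's value of $q_a$. It contributes
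$$\varepsilon\,\omega\,\frac{2^{b/\nu}}{h_{\bar ik}}\,\lambda(u/q),\qquad \varepsilon=\frac1{12(M+1)},$$
to $X_k$. Private streams use $b=0$. A transmitter has at most $2(M+1)$ streams, so $|X_k|\le1$.

At receiver $\bar i$, these private streams arrive with bounded amplitude. The streams of layer $b$ add up to $\varepsilon\omega2^{b/\nu}\lambda(u/q)$, where now $q$ is the layer's value and $u\in\{0,\dots,Mq\}^\nu$. This uses the fact that all the $q_a$ are powers of two.

Let $U=(u_a)$ be the symbols of the items at receiver $i$. Then
$$Y_i=\varepsilon\,x(U)+\tilde Z_i,\qquad x(u)=\sum_a\omega_a\gamma_a\rho_a\lambda(u_a),\qquad \mathbb E|\tilde Z_i|^2\lesssim1.$$
Here $\omega_a$ is the multiplier of the group of $a$, and $\rho_a=2^{L_a/\nu}/q_a$. For a stream of $W_{ik}$ we have $\gamma_a=g_{ik}/g_{\bar ik}$, and for an interference layer $\gamma_a=1$. In all cases $1/2\le|\gamma_a|\le2$.

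Let $\mathcal N_i$ be the number of tuples $\delta=(\delta_a)$ such that
$$\delta_a\in\mathbb Z^\nu,\qquad \|\delta_a\|_\infty\le Mq_a,\qquad |x(\delta)|\le1.$$

Tile $\mathbb F$ by cubes of diameter 1. The indices of the cubes containing $x(U)$ and $Y_i/\varepsilon$ differ by an integer vector with second moment $O(1)$, and hence with entropy $O(1)$. Given the cube containing $x(U)$, there are at most $\mathcal N_i$ possible values of $U$. Therefore
$$H(U\mid Y_i)\le\log\mathcal N_i+O(1).$$
If $U_{ik}$ denotes the symbols of message $W_{ik}$, it follows that
$$I(U_{ik};Y_i)\ge R_{ik}-\log\mathcal N_i-O(1).\tag{10}$$
Independent i.i.d. codebooks with single-user decoding achieve all the rates $I(U_{ik};Y_i)$ simultaneously. It remains to bound $\mathcal N_i$.

### 6.2 One group

We introduce a random *environment*.

* For part (b), the fine gains are independent and uniform on $\mathbb A$, and $\lambda$ is the standard identification of $\mathbb R^\nu$ with $\mathbb F$. Put $\kappa=1$.
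* For part (c), the gains are fixed and $\lambda(x)=\zeta_1x_1+\zeta_2x_2$. Here $\zeta_1$ and $\zeta_2$ are independent and uniform on the discs of radius $1/4$ about $1$ and $\sqrt{-1}$. Put $\kappa=\psi^{-2}$.

In both cases $\lambda$ satisfies the required bounds.

A *cluster* $S$ is a nonempty set of items at one receiver that all belong to one group. Let $L_S$ be its greatest height, and put
$$V_S=\sum_{a\in S}\gamma_a\rho_a\lambda(\delta_a),$$
where the $\delta_a$ are independent and uniform on $\{\delta\in\mathbb Z^\nu:0<\|\delta\|_\infty\le Mq_a\}$. We always have $|V_S|^\nu\lesssim2^{L_S}$.

**Lemma 5.** For every $\tau>0$,
$$\Pr(|V_S|^\nu\le\tau)\lesssim\kappa\,\tau\,2^{-L_S},$$
where the probability is over both the $\delta_a$ and the environment.

*Proof.* Take an item of greatest height in $S$ and drop its index. Fix the other $\delta_a$, and write $V_S=\gamma\rho\lambda(\delta)+w$. The vector $\delta$ has at least $q^\nu=2^{L_S}\rho^{-\nu}$ possible values. So it suffices to prove, for all $t>0$, that
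$$\sum_{\delta\in\mathbb Z^\nu\setminus\{0\}}\Pr\big(|\gamma\rho\lambda(\delta)+w|\le t\big)\lesssim\kappa\,(t/\rho)^\nu.\tag{11}$$

In every environment, the points $\gamma\rho\lambda(\delta)$ are $\rho/4$-separated. This gives (11) when $t\ge\rho/8$.

Now let $t<\rho/8$. The event in (11) forces
$$\rho\|\delta\|/8\le|w|\le5\rho\|\delta\|.\tag{12}$$
If $|S|=1$, then $w=0$ and the event is impossible. Otherwise $S$ consists of desired streams from distinct transmitters. Let the chosen stream belong to $W_{ik}$.

*Case (b).* Condition on all fine gains except $g_{ik}$. This fixes $w$. The expression in (11) is affine in $g_{ik}$, with a coefficient of modulus at least $\rho\|\delta\|/2$.

*Case (c).* Here $|S|=2$, so $w=\gamma'\rho'\lambda(\delta')$. Thus $|w|$ is within a factor 2 of a fixed number. The expression in (11) equals
$$\sum_{j=1}^2\zeta_j\big(\gamma\rho\,\delta_j+\gamma'\rho'\delta'_j\big).$$
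The coordinates $\delta_j$ and $\delta'_j$ are real, and $\arg(\gamma/\gamma')=\pm\varphi_i$. So the coefficient of $\zeta_j$ has modulus at least $\psi|\gamma|\rho|\delta_j|$. Choose the $j$ with the larger $|\delta_j|$, and condition on the other $\zeta$.

In each case the remaining random variable has bounded density on $\mathbb F$. Hence each term of (11) is
$$\lesssim\kappa\,(t/\rho)^\nu\,\|\delta\|^{-\nu}.$$
By (12), the vectors $\delta$ that contribute have norms within a constant factor of one fixed number (in case (b), given the conditioning). The sum of $\|\delta\|^{-\nu}$ over such integer vectors is $O(1)$. This proves (11). ∎

Let $C_0$ be a sufficiently large constant depending only on $M$. For each cluster $S$ and each item height $L'$ at the same receiver, consider the two functions of the environment
$$2^{L_S}\Pr\nolimits_\delta(|V_S|\le1),\qquad 2^{L_S-L'/2}\,\mathbb E_\delta\Big[|V_S|^{-\nu/2}\,\mathbf 1\{|V_S|^\nu\le C_02^{L'}\}\Big].\tag{13}$$

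Both have mean $\lesssim\kappa$. For the first, this is Lemma 5. For the second, note that if $\Pr(\xi\le\tau)\le A\tau$ for all $\tau>0$, then a dyadic decomposition gives
$$\mathbb E\big[\xi^{-1/2}\mathbf 1\{\xi\le\tau_0\}\big]\le\sum_{j\ge0}(\tau_02^{-j-1})^{-1/2}A\tau_02^{-j}\lesssim A\tau_0^{1/2}.$$

Let $\Xi$ be 1 plus the sum of all the quantities (13), over all vertices, receivers, clusters and heights. There are $O(1)$ terms, so $\mathbb E\,\Xi\lesssim\kappa$.

In case (b), Markov's inequality gives $\Xi\lesssim1/\eta$ outside a set of measure at most $\eta$. In case (c), some choice of $\lambda$ gives $\Xi\lesssim\psi^{-2}$. Fix such an environment.

### 6.3 Combining the groups

Choose the group multipliers independently and uniformly on $\mathbb A$. We show that $\mathbb E\,\mathcal N_i\lesssim\Xi^2$.

Fix a nonempty support $\{a:\delta_a\ne0\}$, and let $L$ be its greatest height. By packing, the number of tuples with this support is $\lesssim2^L$. There are $O(1)$ supports. So it suffices to show that a uniformly random tuple with this support satisfies
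$$\Pr(|x(\delta)|\le1)\lesssim\Xi^2\,2^{-L}.\tag{14}$$

Split the support by groups into clusters $S_1,S_2,\dots$, in order of nonincreasing height. Then $x(\delta)=\sum_j\omega_jV_{S_j}$. The environment is fixed, so the $V_{S_j}$ are independent.

If there is only one cluster, (14) follows from $|\omega_1|\ge1$ and the first quantity in (13).

Otherwise put $L'=L_{S_2}>0$. Every term with $j\ge2$ has modulus $\lesssim2^{L'/\nu}$. So, for $C_0$ large enough, the event $|x(\delta)|\le1$ forces
$$|V_{S_1}|^\nu\le C_02^{L'}\qquad\text{and}\qquad|V_{S_2}|^\nu\le C_02^{L'}.$$
For fixed $\delta$, averaging over $\omega_1$ or over $\omega_2$ gives
$$\Pr\nolimits_\omega(|x(\delta)|\le1)\lesssim\min\big(|V_{S_1}|^{-\nu},|V_{S_2}|^{-\nu}\big)\le|V_{S_1}|^{-\nu/2}|V_{S_2}|^{-\nu/2}.$$
Now average over $\delta$, using independence and the second quantity in (13):
$$\Pr(|x(\delta)|\le1)\lesssim\big(\Xi\,2^{L'/2-L}\big)\big(\Xi\,2^{-L'/2}\big)=\Xi^2\,2^{-L}.$$
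This proves (14).

Hence, for each vertex, some choice of multipliers has $\mathcal N_1+\mathcal N_2\lesssim\Xi^2$. By (10), each message loses at most $2\log\Xi+O(1)$ bits. This proves Theorem 2(b) and (c). ∎

## 7. Proof of Corollary 3

The hypothesis gives $\mu\ge\theta_1\ge c_2$ and $\theta_2\ge c_1\ge m$. Put $\bar m=\max(c_1,c_3)$, so that $\theta_2+E\ge\bar m$.

**Upper bound.** Write $\sigma=\sigma_2$. Add inequality (2) for receiver 1 at a level $\ell\ge\mu$ to inequality (2) for receiver 2 at a level $\ell'\ge\theta_2$. Since $Q_{22}(\ell')\le\sigma_1(c_2)\le\sigma_1(\ell)$, the sum rate satisfies
$$R_\Sigma\le\ell+\ell'-\sigma(\ell')+Q_{11}(\ell)+Q_{13}(\ell).$$

We use three facts:

* $Q_{1k}(\ell)\le\sigma(c_k)$ always;
* $Q_{1k}(\ell)\le\sigma(c_k)-\sigma(m)$ if $\ell\ge\theta_k+m$;
* $Q_{13}(\ell)=0$ if $\ell\ge\mu+G$.

They give the following bounds.

| $\ell$ | $\ell'$ | $Q_{11}+Q_{13}$ is at most | $R_\Sigma-\mu-\theta_2$ is at most |
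|---|---|---|---|
| $\mu+G$ | $\theta_2$ | $\sigma(c_1)$ | $G$ |
| $\mu+(m-\Delta)^+$ | $\theta_2+E$ | $\sigma(\bar m)$ | $E+(m-\Delta)^+$ |
| $\mu$ | $\theta_2+E$ | $\sigma(\bar m)+\sigma(m)$ | $E+\sigma(m)$ |
| $\mu+m$ | $\theta_2+E$ | $\sigma(\bar m)-\sigma(m)$ | $E+m-\sigma(m)$ |
| $\mu+\max(m,G)$ | $\theta_2$ | $\sigma(c_1)-\sigma(m)$ | $\max(m,G)-\sigma(m)$ |

Rows 1 and 2 give the first two terms of the minimum in $D$. Averaging row 3 with row 4, and row 3 with row 5, gives the other two.

**Lower bound.** Put
$$x=\min(E,G),\qquad y=\min\Big\{\frac m2,\ (m-\Delta)^+,\ G-x,\ \frac{\max(m,G)-x}2\Big\}.$$
Use the following allocation.

* One of transmitters 1 and 3, having offset $\mu$, sends a private stream of rate $\mu$.
* Transmitters 1 and 3 each send rate $y$ in layer $m$, which has size $y$.
* If $x>0$, then $c_3>\theta_2\ge m$. Transmitter 3 then also sends rate $x$ in layer $c_3$, which has size $x$.
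* Transmitter 2 sends a private stream of rate $\theta_2-y$.

At receiver 2, the (size, height) pairs are $(y,m)$, $(\theta_2-y,\theta_2)$ and $(x,c_3)$. They pack because $y\le m\le\theta_2$ and $x\le E$.

At receiver 1, the pairs are $(\mu,\mu)$, $(y,\mu+m-\Delta)$, $(y,\mu+m)$ and $(x,d_3)$, where $d_3=\mu+G$ if $x>0$. Consider a set of these items of positive size. It contains neither of the last two, only the third, only the fourth, or both. The packing condition then follows, respectively, from
$$y\le(m-\Delta)^+,\qquad 2y\le m,\qquad x+y\le G,\qquad x+2y\le\max(m,G).$$

The sum rate is $\mu+\theta_2+x+y$. If $E\ge G$, then $x+y=G$, and this equals the minimum in $D$. If $E<G$, then $x=E$, and $x+y$ equals that minimum by the definition of $y$. The capacity statements now follow from Theorems 1 and 2. ∎

## 8. Two complements

### 8.1 An explicit optimal code

Take $d_1=d_2=7$, $d_3=6$ and $c_1=c_2=c_3=3$. TIN achieves sum rate 8, and the alignment scheme of [1] achieves 9. Corollary 3 gives $19/2$. The following code over two channel uses attains it.

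| | First use | Second use |
|---|---|---|
| $X_1$ | $(a_1,a_3,0,p_1,p_2,p_3,p_4)$ | $(a_2,0,a_3,p_5,p_6,p_7,p_8)$ |
| $X_3$ | $(b_1,b_3,0,0,0,0,0)$ | $(b_2,0,b_3,0,0,0,0)$ |
| $X_2$ | $(0,0,0,w_1,0,w_2,w_3)$ | $(0,0,0,w_4,0,w_5,0)$ |
| $Y_1$ | $(a_1,a_3+b_1,b_3,p_1,p_2,p_3,p_4)$ | $(a_2,b_2,a_3,p_5+b_3,p_6,p_7,p_8)$ |
| $Y_2$ | $(0,0,0,w_1,s_1,w_2+s_3,w_3)$ | $(0,0,0,w_4,s_2,w_5,s_3)$ |

Here $s_j=a_j+b_j$. Receiver 1 recovers its 14 bits, and receiver 2 recovers its 5 bits.

The formula stated in [4, Proposition 1 and Theorem 1] equals 9 at these parameters. The code shows that this formula is not an upper bound for block codes.

### 8.2 Weak links, and the necessity of the phase term

**Lemma 6.** Let $h$ and $h'$ be arbitrary gain matrices with $|h_{ik}-h'_{ik}|\le1$ for all $i,k$. If $R\in\mathcal C(h)$, then $(R-\log(M+2))^+\in\mathcal C(h')$.

*Proof.* Run the same code on both channels, with independent noises. The difference $Y_i-Y_i'$ has average variance at most $M+2$. Therefore
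$$I(W_{ik};Y_i)\le I(W_{ik};Y'_i)+h(Y_i-Y'_i)-h(Z_i)\le I(W_{ik};Y'_i)+N\log(M+2).$$
By Fano's inequality, the left side is at least $NR_{ik}-o(N)$. Independent outer random codes achieve the rates $I(W_{ik};Y_i')/N$ on the second channel. ∎

So a link with $|h_{ik}|<1$ can be replaced by a nearest gain of modulus 1 at constant cost. This extends Theorem 2 to weak and absent links.

Finally, consider the complex PIMAC with
$$h_{11}=h_{13}=h_{21}=h_{22}=2^{t/2},\qquad h_{12}=1,\qquad h_{23}=2^{t/2}e^{\sqrt{-1}\,\varphi}.$$
Corollary 3 gives $D=3t/2$.

Suppose first that $\varphi=0$. Given $X_2$, the two receivers see statistically equivalent channels from $(X_1,X_3)$. Hence
$$NR_\Sigma-o(N)\le I(X_1,X_3;Y_2\mid X_2)+I(X_2;Y_2)\le N\log(1+3\cdot2^t).$$

By Lemma 6, the sum capacity is still at most $t+O(1)$ when $\varphi=2^{-t/2}$. It then falls short of $D$ by at least
$$t/2-O(1)=\log(1/\psi)-O(1).$$
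Thus the order $\log(1/\psi)$ in Theorem 2(c) cannot be improved, and no constant gap to $\mathcal P(n)$ holds for all fine gains.
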